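\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\la}{\mathcal L_a}
\newcommand{\hk}{\mathscr H}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mn}[1]{\|#1\|_{M_p}}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Wave operators for the inverse-square potential]{A short proof of the $W^{s,p}$-boundedness of wave operators for the inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

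\begin{abstract}
Miao, Su and Zheng proved that the stationary wave operators of
$$\la=-\Delta+\tfrac a{|x|^2},\qquad a\ge-\tfrac{(d-2)^2}4,\quad d\ge2,$$
are bounded in $L^p$ and in $W^{s,p}$ for explicit ranges of exponents. We give a short proof, which covers these ranges and the critical coupling. The idea is to estimate the logarithm of the wave operator. After finitely many elementary factors are removed, this logarithm is an integral of products of the heat semigroup on the sphere with one-dimensional Hilbert transforms and translations. No kernel expansions, symbol derivative estimates or spherical multiplier theorems are needed. The Sobolev bounds follow from the same estimate by moving a contour.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Main results and applications}

\subsection{Background}
Let $d\ge2$ and $a\ge-\frac{(d-2)^2}4$, and let $\la$ be the Friedrichs extension of $-\Delta+a|x|^{-2}$ from $C_c^\infty(\R^d\setminus\{0\})$. Denote by $E,R$ the spectral measure and the resolvent of $\la$, and by $E_0,R_0$ those of $-\Delta$. The stationary wave operators of Kato and Kuroda \cite{KK} are
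\begin{equation}\label{stat}
\begin{aligned}
W_\pm&=\int\frac{\dd E(\lambda)}{\dd\lambda}(\la-\lambda)R_0(\lambda\pm i0)\dd\lambda,\\
W_\pm^*&=\int\frac{\dd E_0(\lambda)}{\dd\lambda}(-\Delta-\lambda)R(\lambda\pm i0)\dd\lambda .
\end{aligned}
\end{equation}
They conjugate $-\Delta$ to $\la$, so bounds for them carry estimates from one operator to the other.

For short-range potentials such bounds go back to Yajima \cite{Ya}. The inverse-square potential is too singular for perturbation theory, and one separates variables instead. On each space of spherical harmonics the wave operator is, up to a phase, a product of two Hankel transforms. The $L^p$ theory of a single such product is classical \cite{Guy,Ro,Stem}, and it was applied to radial waves in \cite{PST}. Bruneau, Derezi\'nski and Georgescu \cite{BDG} expressed the wave operators on the half-line as gamma quotients of the generator of dilations. The real difficulty is to sum over all spherical harmonics in $L^p(\R^d)$.

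Miao, Su and Zheng \cite{MSZ} overcame it. They expand hypergeometric kernels in power series, split off a Calder\'on--Zygmund part, and check the conditions of the Bonami--Clerc multiplier theorem \cite{BC} through differences of order about $d/2$. For Sobolev spaces they carry out a second such analysis with Fox $H$-functions. The method was extended to electromagnetic operators in \cite{FSWZZ}.

Two recent papers on related models work with Mellin symbols instead of kernels, and they are the closest to ours in method. D'Ancona, Gao and Zhang \cite{DGZ} treat critical electromagnetic potentials in the plane. They shift the Mellin contour, reduce to a multiplier on a cylinder, and estimate derivatives of gamma quotients. Xiong, Yao and Zhang \cite{XYZ} treat $\sqrt{-\Delta}+a|x|^{-1}$ in $\R^3$. Their symbol is constructed as an exponential; they bound its mixed derivatives of all orders and apply a joint spectral multiplier theorem of Wr\'obel. They also obtain Sobolev bounds from the strip of holomorphy of the symbol.

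We use the same passage to the cylinder and claim no novelty for it. Our contribution is the proof of the multiplier bound, Proposition \ref{key}. It replaces both the derivative estimates and the multiplier theorem by an exact formula, and it is the same in every dimension.

\subsection{Main results}
For $k=0,1,2,\dots$ put
$$\mu_k=k+\tfrac{d-2}2,\qquad \nu_k=\sqrt{\mu_k^2+a},\qquad \delta_k=\nu_k-\mu_k,\qquad \sigma=\mu_0-\nu_0 .$$
Let $\PP_k$ be the projection onto spherical harmonics of degree $k$, and let $\hk_\kappa$ be the Hankel transform \eqref{hankel}. For $\theta\in\R$ define the unitary operator
\begin{equation}\label{Omega}
\Omega_\theta=\sum_{k\ge0}e^{i\pi\theta\delta_k/2}\,\hk_{\nu_k}\hk_{\mu_k}\PP_k
\end{equation}
on $L^2(\R^d)$. We check in Lemma \ref{ident} that $W_\pm=\Omega_{\pm1}$. The operator $W$ that is estimated in \cite{MSZ} is $\Omega_0$. It is identified there with $W_-$, but the two differ by the phase in \eqref{Omega}; compare \cite{BDG,DGZ}. We treat all $\theta$ together, so the results hold under either reading.

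\subsection*{Main result 1}
\begin{theorem}[$L^p$-boundedness]\label{thm1}
Let $d\ge2$, $a\ge-\frac{(d-2)^2}4$ and $\theta\in\R$. Then $\Omega_\theta$ is bounded in $L^p(\R^d)$ if $\max\{0,\frac\sigma d\}<\frac1p<1$, and $\Omega_\theta^*$ is bounded in $L^p(\R^d)$ if $0<\frac1p<\min\{1,\frac{d-\sigma}d\}$. In particular $W_\pm$ and $W_\pm^*$ are all bounded when
$$\max\big\{0,\tfrac\sigma d\big\}<\tfrac1p<\min\big\{1,\tfrac{d-\sigma}d\big\}.$$
\end{theorem}

\subsection*{Proof sketch for Theorem \ref{thm1}}
In the variables $(\log|x|,x/|x|)$ the operator $\Omega_0$ is a multiplier. Its symbol $m_k(w)$ is a quotient of four gamma functions, and $p$ selects the line $\Re w=\frac dp-\frac d2$. For $|\Re w|<1$, Gauss's integral for $\Gamma'/\Gamma$ and Bochner's subordination formula give
$$\log m_k(w)=\int_0^\infty\rho(s)\,e^{-sk(k+d-2)}\Big(\int_0^\infty e^{-t^2/4s}\,\frac{\sinh wt}{\sinh t}\dd t\Big)\dd s$$
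with $\rho$ integrable. The variables $k$ and $w$ are now separated. The factor containing $k$ is the heat semigroup of the sphere, which is a contraction. The factor containing $w$ is a damped Hilbert transform, which is bounded uniformly in $s$. So $\log m_k$ is an $L^p$ multiplier, and hence so is its exponential. The identity $\Gamma(z+1)=z\Gamma(z)$ extends the argument up to the first poles of $m_k$.

\subsection*{Main result 2}
\begin{theorem}[$W^{s,p}$-boundedness]\label{thm2}
Let $d\ge2$, $a\ge-\frac{(d-2)^2}4$ and $\theta,\alpha,\beta\in\R$.
\begin{enumerate}
\item $\Omega_\theta$, and in particular $W_\pm$, is bounded in $W^{\alpha,p}(\R^d)$ if
\begin{equation}\label{range1}
\max\Big\{0,\frac\sigma d,\frac{\sigma+\alpha}d\Big\}<\frac1p<\min\Big\{1,\frac{d+\alpha}d\Big\}.
\end{equation}
\item $\Omega_\theta^*$, and in particular $W_\pm^*$, is bounded in $W^{\beta,p}(\R^d)$ if
\begin{equation}\label{range2}
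\max\Big\{0,\frac\beta d\Big\}<\frac1p<\min\Big\{1,\frac{d-\sigma}d,\frac{d-\sigma+\beta}d\Big\}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems \ref{thm1} and \ref{thm2} contain \cite[Theorems 1.1 and 1.3]{MSZ}. When $a<0$ they are slightly stronger, since \cite{MSZ} also assumes $\frac1p<\frac{d-\sigma}d$ for $W_\pm$ and $\frac1p>\frac\sigma d$ for $W_\pm^*$.
\end{remark}

\subsection*{Proof sketch for Theorem \ref{thm2}}
Since $|\nabla|^\alpha$ is homogeneous of degree $\alpha$, conjugation by it replaces $m_k(w)$ by $m_k(w-\alpha)$. It therefore suffices to use the same multiplier bound on another vertical line. The Riesz-type operators of \cite{MSZ} are not needed.

\subsection{Applications}
For bounded Borel $F$, \eqref{Omega} and \eqref{diag} below give $F(\la)=\Omega_0F(-\Delta)\Omega_0^*$. As in \cite{MSZ}, Theorem \ref{thm1} then has the following consequence.

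\begin{corollary}
If $1<p,q<\infty$, $\frac dp<d-\sigma$ and $\frac dq>\sigma$, then
$$\|F(\la)\|_{L^p\to L^q}\lesssim\|F(-\Delta)\|_{L^p\to L^q},$$
with a constant independent of $F$.
\end{corollary}

For example, $\|e^{it\la}\|_{L^p\to L^{p'}}\lesssim|t|^{-d(\frac1p-\frac12)}$ when $\frac12\le\frac1p<\min\{1,\frac{d-\sigma}d\}$. Further applications can be found in \cite[Section 1]{MSZ}.

Section \ref{s2} collects classical formulas and a few elementary multipliers. Section \ref{s3} identifies the wave operators and their symbol. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s4} and \ref{s5}.

Implicit constants may depend on $d,a,\theta$ and the exponents. We write $\langle\cdot,\cdot\rangle$ for $L^2$ inner products and $\|f\|_{W^{s,p}}=\|(1-\Delta)^{s/2}f\|_p$. An operator on $L^2$ is called bounded in a space $Y$ if it satisfies the $Y$-norm estimate on $L^2\cap Y$. Table \ref{tab} lists the main symbols.

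\section{Preliminaries}\label{s2}

\subsection{The gamma function}
For $\kappa\ge0$ let
$$\Phi_\kappa(w)=\frac{\Gamma\big(\frac{\kappa+1+w}2\big)}{\Gamma\big(\frac{\kappa+1-w}2\big)}.$$
Then $|\Phi_\kappa|=1$ on the imaginary axis, and
\begin{equation}\label{rec}
\Phi_\kappa(-w)=\frac1{\Phi_\kappa(w)},\qquad \Phi_{\kappa+2}(w)=\frac{\kappa+1+w}{\kappa+1-w}\,\Phi_\kappa(w).
\end{equation}
Gauss's formula \cite[5.9.16]{NIST} for $\psi=\Gamma'/\Gamma$ reads
$$\psi(x)-\psi(y)=\int_0^\infty\frac{e^{-yt}-e^{-xt}}{1-e^{-t}}\dd t,\qquad \Re x,\ \Re y>0 .$$
Taking $x,y=\frac{\kappa+1\pm w}2$ and replacing $t$ by $2t$, we get
$$\frac{\partial_\kappa\Phi_\kappa(w)}{\Phi_\kappa(w)}=\int_0^\infty e^{-\kappa t}\,\frac{\sinh wt}{\sinh t}\dd t,\qquad|\Re w|<\kappa+1 .$$
Integrate in $\kappa$ from $\mu+2N$ to $\nu+2N$, where $\mu,\nu,N\ge0$. For $|\Re w|<2N+1$ this gives
\begin{equation}\label{log}
\frac{\Phi_{\nu+2N}(w)}{\Phi_{\mu+2N}(w)}=\exp\int_0^\infty\frac{e^{-\mu t}-e^{-\nu t}}t\,e^{-2Nt}\,\frac{\sinh wt}{\sinh t}\dd t .
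\end{equation}

\subsection{Bessel functions and the Hankel transform}
Let $J_\kappa$ be the Bessel function of order $\kappa\ge0$, and let $H_\kappa^+,H_\kappa^-$ be the Hankel functions of the first and second kind. We need the following facts \cite[\S10.17 and 10.22.43]{NIST}. As $x\to\infty$, with $\phi_\kappa=\frac{\pi\kappa}2+\frac\pi4$,
\begin{equation}\label{asym}
J_\kappa(x)=\sqrt{\tfrac2{\pi x}}\cos(x-\phi_\kappa)+O(x^{-3/2}),\quad
H^\pm_\kappa(x)=\sqrt{\tfrac2{\pi x}}\,e^{\pm i(x-\phi_\kappa)}+O(x^{-3/2}),
\end{equation}
and these relations may be differentiated once. Also, with absolute convergence,
\begin{equation}\label{weber}
\int_0^\infty x^wJ_\kappa(x)\dd x=2^w\Phi_\kappa(w),\qquad-1-\kappa<\Re w<-\tfrac12 .
\end{equation}
The Hankel transform
\begin{equation}\label{hankel}
\hk_\kappa h(\lambda)=\int_0^\infty(r\lambda)^{-\mu_0}J_\kappa(r\lambda)h(r)r^{d-1}\dd r
\end{equation}
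is a unitary involution of $L^2(\R_+,r^{d-1}\dd r)$. It turns the Friedrichs extension of
$$L_\kappa=-\partial_r^2-\tfrac{d-1}r\partial_r+\tfrac{\kappa^2-\mu_0^2}{r^2}$$
into multiplication by $\lambda^2$; see \cite[Sections 4 and 5]{BDG}, after the substitution $h\mapsto r^{(d-1)/2}h$.

\subsection{Multipliers on the cylinder}
Fix $1<p<\infty$. Let $X=\R\times\Sd$, and write $\widetilde F(\tau,\omega)=\int e^{i\tau y}F(y,\omega)\dd y$. A bounded measurable function $m=m_k(\tau)$ of $(k,\tau)$ defines an operator $T_m$ on $L^2(X)$ by
$$\widetilde{T_mF}(\tau,\cdot)=\sum_km_k(\tau)\,\PP_k\widetilde F(\tau,\cdot).$$
Let $\mn m$ be the larger of $\sup|m|$ and the norm of $T_m$ in $L^p(X)$. We use three rules.
\begin{itemize}
\item[(R1)] $\mn{mn}\le\mn m\mn n$.
\item[(R2)] If $m=\int m^s\dd s$, with $m^s$ jointly measurable and $\mn{m^s}\le g(s)$ for an integrable $g$, then $\mn m\le\int g$. The same holds for series.
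\item[(R3)] $\mn{e^m}\le e^{\mn m}$.
\end{itemize}
The first holds because $T_{mn}=T_mT_n$. The second follows from Fubini's theorem in $\langle T_mF,G\rangle$, with $F\in L^2\cap L^p$ and $G\in L^2\cap L^{p'}$. The third follows from the first two and the exponential series.

Let $\ell_k=k(k+d-2)$ be the eigenvalues of $-\Delta_{\Sd}$. Every multiplier below is built from these three:
\begin{equation}\label{gens}
\mn{e^{it\tau}}=1,\qquad\mn{e^{-s\ell_k}}\le1,\qquad\mn{\sgn(\tau-\xi)}\le C_p,
\end{equation}
where $t,\xi\in\R$ and $s>0$. The first is a translation in $y$. The second is the heat semigroup of the sphere, whose kernel is positive with integral one. The third is, up to a constant, the Hilbert transform in $y$ conjugated by $e^{i\xi y}$, which is bounded by M.~Riesz's theorem.

\subsection{Subordination}
Set
$$\rho(s)=\frac{e^{-s\mu_0^2}-e^{-s\nu_0^2}}{2\sqrt\pi\,s^{3/2}},\qquad s>0 .$$

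\begin{lemma}\label{sub}
For $t>0$ we have
\begin{equation}\label{subdiff}
\frac{e^{-t\mu_k}-e^{-t\nu_k}}t=\int_0^\infty e^{-t^2/4s}e^{-s\ell_k}\rho(s)\dd s,\qquad\int_0^\infty|\rho(s)|\dd s=|\sigma|,
\end{equation}
and
\begin{equation}\label{subnorm}
\mn{e^{-t\mu_k}}\le e^{-t\mu_0},\qquad\mn{e^{-t\nu_k}}\le e^{-t\nu_0},\qquad\mn{\delta_k}\le|\sigma| .
\end{equation}
\end{lemma}

\begin{proof}
The subordination formula \cite[Chapter III, \S2]{Stein} is
$$e^{-t\kappa}=\frac t{2\sqrt\pi}\int_0^\infty e^{-t^2/4s}e^{-s\kappa^2}s^{-3/2}\dd s,\qquad\kappa\ge0 .$$
Insert $\mu_k^2=\ell_k+\mu_0^2$ and $\nu_k^2=\ell_k+\nu_0^2$. By (R2) and \eqref{gens} we obtain the first two bounds in \eqref{subnorm}, and by subtraction the first identity in \eqref{subdiff}. Since $\rho$ has constant sign, we may let $t\downarrow0$ by monotone convergence. This gives $\delta_k=\int_0^\infty e^{-s\ell_k}\rho(s)\dd s$. The case $k=0$ shows that $\int|\rho|=|\sigma|$, and (R2) gives the last bound.
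\end{proof}

\section{Construction of the wave operators and their symbol}\label{s3}

\subsection{The stationary formula}
On the range of $\PP_k$, the operators $-\Delta$ and $\la$ act in the radial variable as $L_{\mu_k}$ and $L_{\nu_k}$. Hence
\begin{equation}\label{diag}
-\Delta=\sum_k\hk_{\mu_k}\lambda^2\hk_{\mu_k}\PP_k,\qquad\la=\sum_k\hk_{\nu_k}\lambda^2\hk_{\nu_k}\PP_k .
\end{equation}
Fix $k$ and write $\mu=\mu_k$, $\nu=\nu_k$. By \eqref{diag}, the first formula in \eqref{stat} means that, for a radial profile $h\in C_c^\infty(0,\infty)$,
\begin{equation}\label{stat2}
\hk_\nu W_\pm h(\lambda)=\int_0^\infty(r\lambda)^{-\mu_0}J_\nu(r\lambda)\,\big[(L_\nu-\lambda^2)R_0(\lambda^2\pm i0)h\big](r)\,r^{d-1}\dd r .
\end{equation}
The second formula is the same with $\mu$ and $\nu$ exchanged.

\begin{lemma}\label{ident}
The two formulas in \eqref{stat} define $\Omega_{\pm1}$ and $\Omega_{\pm1}^*$, respectively.
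\end{lemma}

\begin{proof}
With respect to $s^{d-1}\dd s$, the kernel of $R_0(\lambda^2\pm i0)$ in degree $k$ is the Green function
$$\pm\tfrac{i\pi}2(rs)^{-\mu_0}J_\mu(\lambda\min\{r,s\})\,H_\mu^\pm(\lambda\max\{r,s\}).$$
So $v=(r/\lambda)^{\mu_0}R_0(\lambda^2\pm i0)h$ is a multiple of $J_\mu(\lambda r)$ for small $r$, and equals $\pm\frac{i\pi}2\hk_\mu h(\lambda)H^\pm_\mu(\lambda r)$ for large $r$. Put $j(r)=J_\nu(\lambda r)$. The right side of \eqref{stat2} is
$$\int_0^\infty j\,\Big(-v''-\frac{v'}r+\frac{\nu^2}{r^2}v-\lambda^2v\Big)r\dd r=\big[r(vj'-v'j)\big]_0^\infty,$$
by Green's formula and Bessel's equation for $j$. Near $0$ the bracket is $O(r^{\mu+\nu})$, and it vanishes identically there if $\mu=\nu=0$. At infinity, \eqref{asym} shows that it tends to $e^{\pm i(\phi_\nu-\phi_\mu)}\hk_\mu h(\lambda)$. Thus $W_\pm h=e^{\pm i\pi(\nu-\mu)/2}\hk_\nu\hk_\mu h$. Exchanging $\mu$ and $\nu$ produces the adjoint.
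\end{proof}

By \cite[Section 6]{BDG} these are also the time-dependent wave operators; we shall not use this.

\subsection{The Mellin symbol}
The map $U_qf(y,\omega)=e^{yd/q}f(e^y\omega)$ is an isometry of $L^q(\R^d)$ onto $L^q(X)$. Define
\begin{equation}\label{symbol}
m_k(w)=\frac{\Phi_{\nu_k}(w)}{\Phi_{\mu_k}(w)},\qquad n_k(w)=e^{i\pi\theta\delta_k/2}m_k(w).
\end{equation}
Poles can only come from $\Gamma(\frac{\nu_k+1+w}2)$ and $\Gamma(\frac{\mu_k+1-w}2)$. So these functions are holomorphic for $\Re w\in I$, where
$$I=(-1-\nu_0,\,1+\mu_0)=\big(\sigma-\tfrac d2,\,\tfrac d2\big).$$
Note that $0\in I$, even at the critical coupling. The next lemma is well known \cite{BDG,PST}.

\begin{lemma}\label{mellin}
$U_2\Omega_\theta U_2^{-1}$ is the multiplier on $X$ with symbol $n_k(i\tau)$.
\end{lemma}

\begin{proof}
Let $\mathcal Mh(w)=\int_0^\infty r^{d/2+w}h(r)\frac{\dd r}r$, so that $\widetilde{U_2h}(\tau)=\mathcal Mh(i\tau)$. For $h\in C_c^\infty(0,\infty)$, Fubini's theorem and \eqref{weber} give
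$$\mathcal M\hk_\kappa h(w)=2^w\Phi_\kappa(w)\,\mathcal Mh(-w),\qquad-1-\kappa<\Re w<-\tfrac12 .$$
The function $\hk_\kappa h$ is $O(\lambda^{\kappa-\mu_0})$ at $0$. It decreases rapidly at infinity, because $\lambda^{2l}\hk_\kappa h=\hk_\kappa L_\kappa^lh$ for all $l$. Both sides are therefore holomorphic for $\Re w>-1-\kappa$, and the identity holds for $w=i\tau$. There it extends to all $h\in L^2(r^{d-1}\dd r)$ by Plancherel's theorem. Apply it twice and use \eqref{rec}.
\end{proof}

\section{Proof of the $L^p$-boundedness}\label{s4}

\subsection{The multiplier estimate}

\begin{prop}\label{key}
Let $1<p<\infty$. Then $\mn{n_k(\gamma+i\tau)}$ is finite for $\gamma\in I$, and bounded for $\gamma$ in compact subsets of $I$.
\end{prop}

\begin{proof}
By (R3) and \eqref{subnorm}, the phase $e^{i\pi\theta\delta_k/2}$ has norm at most $e^{\pi|\theta\sigma|/2}$. It remains to treat $m_k$. Write $w=\gamma+i\tau$ and fix an integer $N$ with $2N>\max\{\mu_0,\nu_0\}$. Then $|\gamma|<2N+1$ on the closure of $I$. Applying \eqref{rec} $N$ times and then \eqref{log}, we find
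\begin{equation}\label{factor}
m_k(w)=e^{G_k(w)}\prod_{j=0}^{N-1}\Big(1+\frac{\delta_k}{\mu_k+2j+1-w}\Big)\Big(1-\frac{\delta_k}{\nu_k+2j+1+w}\Big),
\end{equation}
where
$$G_k(w)=\int_0^\infty\frac{e^{-t\mu_k}-e^{-t\nu_k}}t\,e^{-2Nt}\,\frac{\sinh wt}{\sinh t}\dd t .$$

\emph{Step 1: The rational factors.} We have
$$\frac1{\mu_k+2j+1-w}=\int_0^\infty e^{-t\mu_k}\,e^{it\tau}\,e^{-t(2j+1-\gamma)}\dd t .$$
By (R2) and \eqref{subnorm}, this has norm at most $(\mu_0+1-\gamma)^{-1}$. In the same way $(\nu_k+2j+1+w)^{-1}$ has norm at most $(\nu_0+1+\gamma)^{-1}$. Since $\mn{\delta_k}\le|\sigma|$, the finite product in \eqref{factor} obeys the required bound.

\emph{Step 2: The exponent.} Insert \eqref{subdiff} into $G_k$. The double integral converges absolutely, so
\begin{equation}\label{G}
G_k(w)=\int_0^\infty\rho(s)\,e^{-s\ell_k}\,h_s(w)\dd s,\qquad
h_s(w)=\mathrm{p.v.}\!\int_\R e^{i\tau t}e^{-t^2/4s}\,\frac{e^{\gamma t-2N|t|}}{2\sinh t}\dd t .
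\end{equation}
Write
$$\frac{e^{\gamma t-2N|t|}}{2\sinh t}=\frac{e^{-t^2}}{2t}+K_\gamma(t).$$
The remainder $K_\gamma$ is bounded and decays exponentially, uniformly for $\gamma\in I$. By (R2), it contributes at most $\|K_\gamma\|_{L^1}$ to $\mn{h_s}$. With $b=1+\frac1{4s}$, the other term contributes the symbol
$$i\int_0^\infty e^{-bt^2}\,\frac{\sin\tau t}t\dd t=\frac{i\pi}2\int_\R\sgn(\tau-\xi)\,\frac{e^{-\xi^2/4b}}{\sqrt{4\pi b}}\dd\xi .$$
(Both sides vanish at $\tau=0$ and have derivative $\frac i2\sqrt{\pi/b}\,e^{-\tau^2/4b}$.) The Gaussian has integral one, so this symbol has norm at most $\frac\pi2C_p$, for every $s$. Now \eqref{G}, \eqref{gens} and \eqref{subdiff} give
$$\mn{G_k(\gamma+i\tau)}\le|\sigma|\big(\tfrac\pi2C_p+\|K_\gamma\|_{L^1}\big).$$
By (R3), $e^{G_k}$ obeys the required bound as well.
\end{proof}

\subsection{Return to $\R^d$}
Let $\ZZ$ be the space of Schwartz functions with $\hat f\in C_c^\infty(\R^d\setminus\{0\})$, where $\hat f$ is the unitary Fourier transform. It is invariant under $\PP_k$, which commutes with the Fourier transform. It is dense in $L^2\cap W^{s,q}$ for all $s\in\R$ and $1<q<\infty$.

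For $f,g\in\ZZ$ put
\begin{equation}\label{corr}
c_k^{f,g}(t)=\int_{\R^d}\PP_kf(e^tx)\,\overline{g(x)}\dd x=e^{-td}\int_{\R^d}\PP_k\hat f(e^{-t}\xi)\,\overline{\hat g(\xi)}\dd\xi .
\end{equation}
The second expression shows that $c_k^{f,g}\in C_c^\infty(\R)$. Hence
$$B_k^{f,g}(z)=\int_\R e^{tz}c_k^{f,g}(t)\dd t$$
is entire and decreases rapidly in every vertical strip.

\begin{lemma}\label{transfer}
For $f,g\in\ZZ$, $\gamma\in I$ and $1<p<\infty$,
\begin{gather}
\langle\Omega_\theta f,g\rangle=\frac1{2\pi}\sum_k\int_\R n_k(\gamma+i\tau)\,B_k^{f,g}\big(\tfrac d2+\gamma+i\tau\big)\dd\tau,\label{shift}\\
\Big|\sum_k\int_\R n_k(\gamma+i\tau)\,B_k^{f,g}\big(\tfrac dp+i\tau\big)\dd\tau\Big|\lesssim\|f\|_p\|g\|_{p'} .\label{bound}
\end{gather}
\end{lemma}

\begin{proof}
Let $1<q<\infty$, $F=U_qf$ and $G=U_{q'}g$. These functions decay exponentially as $y\to\pm\infty$, so they lie in $L^2(X)$. A change of variables and Plancherel's theorem in $y$ give
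$$e^{td/q}c_k^{f,g}(t)=\langle\PP_kF(\cdot+t),G\rangle=\frac1{2\pi}\int_\R e^{-it\tau}\big\langle\PP_k\widetilde F(\tau),\widetilde G(\tau)\big\rangle_{L^2(\Sd)}\dd\tau .$$
By Fourier inversion, the inner product under the integral is $B_k^{f,g}(\frac dq+i\tau)$. So for every bounded symbol $m$,
\begin{equation}\label{pair}
\langle T_mU_qf,U_{q'}g\rangle=\frac1{2\pi}\sum_k\int_\R m_k(\tau)\,B_k^{f,g}\big(\tfrac dq+i\tau\big)\dd\tau .
\end{equation}
With $q=p$, this and Proposition \ref{key} prove \eqref{bound}. With $q=2$, Lemma \ref{mellin} gives \eqref{shift} for $\gamma=0$. Each $n_k$ is holomorphic for $\Re w\in I$, and bounded on closed substrips by Proposition \ref{key}. By Cauchy's theorem, each term of the sum in \eqref{shift} is therefore independent of $\gamma\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\max\{0,\sigma\}<\frac dp<d$, then $1<p<\infty$ and $\gamma=\frac dp-\frac d2\in I$. For this $\gamma$, \eqref{shift} and \eqref{bound} give
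\begin{equation}\label{Lp}
|\langle\Omega_\theta f,g\rangle|\lesssim\|f\|_p\|g\|_{p'},\qquad f,g\in\ZZ .
\end{equation}
By density and duality, $\Omega_\theta$ is bounded in $L^p$ and $\Omega_\theta^*$ is bounded in $L^{p'}$. These are the two assertions, and Lemma \ref{ident} gives the statement about $W_\pm$ and $W_\pm^*$.
\end{proof}

\section{Proof of the $W^{s,p}$-boundedness}\label{s5}

We begin with the homogeneous estimate.

\begin{prop}\label{hom}
If $1<p<\infty$ and $\sigma<\frac dp-\alpha<d$, then
$$|\langle\Omega_\theta f,g\rangle|\lesssim\big\||\nabla|^\alpha f\big\|_p\,\big\||\nabla|^{-\alpha}g\big\|_{p'},\qquad f,g\in\ZZ .$$
\end{prop}

\begin{proof}
The functions $f_1=|\nabla|^\alpha f$ and $g_1=|\nabla|^{-\alpha}g$ belong to $\ZZ$. The second expression in \eqref{corr} shows that $c_k^{f,g}(t)=e^{t\alpha}c_k^{f_1,g_1}(t)$, so
$$B_k^{f,g}(z)=B_k^{f_1,g_1}(z+\alpha).$$
By hypothesis $\gamma=\frac dp-\frac d2-\alpha$ lies in $I$. For this $\gamma$, formula \eqref{shift} becomes
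$$\langle\Omega_\theta f,g\rangle=\frac1{2\pi}\sum_k\int_\R n_k(\gamma+i\tau)\,B_k^{f_1,g_1}\big(\tfrac dp+i\tau\big)\dd\tau .$$
Now apply \eqref{bound} to $f_1$ and $g_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Condition \eqref{range1} says exactly that the hypotheses of \eqref{Lp} and of Proposition \ref{hom} both hold. We claim that
\begin{equation}\label{inhom}
|\langle\Omega_\theta f,g\rangle|\lesssim\|f\|_{W^{\alpha,p}}\|g\|_{W^{-\alpha,p'}},\qquad f,g\in\ZZ .
\end{equation}
For $\alpha=0$ this is \eqref{Lp}. Otherwise put $s=|\alpha|$. We use the standard comparison of Riesz and Bessel potentials: for $1<q<\infty$,
\begin{equation}\label{pot}
\|u\|_q+\big\||\nabla|^su\big\|_q\lesssim\|u\|_{W^{s,q}},\qquad\big\|(1+|\nabla|^s)^{-1}u\big\|_q\lesssim\|u\|_{W^{-s,q}} .
\end{equation}
It holds because $(1+|\xi|^2)^{-s/2}$, $|\xi|^s(1+|\xi|^2)^{-s/2}$ and $(1+|\xi|^2)^{s/2}(1+|\xi|^s)^{-1}$ are Mikhlin multipliers on $\R^d$.

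If $\alpha>0$, write $g=g_0+|\nabla|^sg_0$ with $g_0=(1+|\nabla|^s)^{-1}g\in\ZZ$. Apply \eqref{Lp} to the first term and Proposition \ref{hom} to the second:
$$|\langle\Omega_\theta f,g\rangle|\lesssim\big(\|f\|_p+\||\nabla|^sf\|_p\big)\|g_0\|_{p'} .$$
If $\alpha<0$, write $f=f_0+|\nabla|^sf_0$ in the same way, which gives
$$|\langle\Omega_\theta f,g\rangle|\lesssim\|f_0\|_p\big(\|g\|_{p'}+\||\nabla|^sg\|_{p'}\big).$$
In both cases \eqref{pot} yields \eqref{inhom}.

By density and duality, \eqref{inhom} shows that $\Omega_\theta$ is bounded in $W^{\alpha,p}$ and that $\Omega_\theta^*$ is bounded in $W^{-\alpha,p'}$. The first statement is part (1). The second gives part (2), because \eqref{range2} for $(\beta,p)$ is the same condition as \eqref{range1} for $(-\beta,p')$.
\end{proof}

\begin{table}[ht]
\centering
\caption{Main notation.}\label{tab}
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
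\midrule
$\mu_k,\ \nu_k$ & Bessel orders of $-\Delta$ and $\la$ in degree $k$\\
$\delta_k,\ \sigma,\ \ell_k$ & $\nu_k-\mu_k$,\quad $\mu_0-\nu_0$,\quad $k(k+d-2)$\\
$\Omega_\theta$ & the operator \eqref{Omega}; $W_\pm=\Omega_{\pm1}$\\
$m_k,\ n_k$ & Mellin symbols of $\Omega_0$ and $\Omega_\theta$, see \eqref{symbol}\\
$I$ & the interval $(\sigma-\frac d2,\frac d2)$\\
$\mn{\cdot}$ & multiplier norm on $L^p(\R\times\Sd)$\\
$\ZZ$ & Schwartz functions with $\hat f\in C_c^\infty(\R^d\setminus\{0\})$\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
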